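\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,shuffle}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\TE}{\mathcal T}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Psym}{\mathcal P^{\mathrm{sym}}}
\newcommand{\Pinv}{\mathcal P^{\mathrm{inv}}}
\newcommand{\Rel}{\mathcal N}
\newcommand{\Mod}{\mathcal M}
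\newcommand{\QM}{\mathcal Q}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}

\title{Relations among symmetric triple Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11M32; Secondary 11F11, 11F67, 11F75}
\keywords{multiple Eisenstein series, symmetric multiple zeta values, linear shuffle relations, period polynomials, Voronoi complex}

\begin{document}

\begin{abstract}
We determine all linear relations among the symmetric triple Eisenstein series of Hara, Sakugawa and Tasaka in even weight. They follow from the linear shuffle relations, the symmetric sum formula and the polynomial relations among classical Eisenstein series. For even $k\geq10$, the series of weight $k$ span a space of dimension $\lfloor(k+2)^2/16\rfloor+1$. We characterize the combinations which are modular, and we write every Hecke eigenform as such a combination with coefficients given by its even period polynomial. The completeness of the relations is proved by attaching a cocycle of $\GL_3(\ZZ)$ to each relation.
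\end{abstract}

\maketitle

\section{Introduction}

For integers $k_1,\ldots,k_d\geq2$ with sum $k$ and for $\tau$ in the upper half-plane, the normalized \emph{multiple Eisenstein series} is
\[
 G_{k_1,\ldots,k_d}=\frac1{(-2\pi i)^{k}}
 \sum_{\substack{0\prec w_1\prec\cdots\prec w_d\\ w_j\in\ZZ\tau+\ZZ}}
 \frac1{w_1^{k_1}\cdots w_d^{k_d}}.
\]
Here the lattice is ordered lexicographically and Eisenstein summation is used. These functions were introduced by Gangl, Kaneko and Zagier~\cite{GKZ}. They are power series in $q=e^{2\pi i\tau}$ whose constant terms are normalized multiple zeta values. For even $k$ we recover the classical Eisenstein series
\[
 G_k=-\frac{B_k}{2\,k!}+\frac1{(k-1)!}\sum_{N\geq1}\sigma_{k-1}(N)q^N.
\]
Bachmann and Tasaka~\cite{BT} extended the definition to all $k_j\geq1$ in such a way that the shuffle product formula holds. We use the same notation for this extension.

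Following the definition of the symmetric multiple zeta values of Kaneko and Zagier~\cite{KZ}, Hara, Sakugawa and Tasaka~\cite{HST} introduced the \emph{symmetric multiple Eisenstein series}
\begin{align}\label{eq:def-S}
 S_{k_1,\ldots,k_d}=\sum_{j=0}^d(-1)^{k_{j+1}+\cdots+k_d}\,
 G_{k_1,\ldots,k_j}\,G_{k_d,\ldots,k_{j+1}}.
\end{align}
They proved the linear shuffle relations for these series and determined the space spanned by the series of depth $d=2$. Their motivation, however, lies in depth three, where Kaneko and Zagier had observed a connection between symmetric multiple zeta values and modular forms. Put
\[
 \TE_k=\Span_\QQ\{S_{a,b,c}:a,b,c\geq1,\ a+b+c=k\}.
\]
By \cite[Theorem~1.1]{HST}, this space contains all cusp forms of weight $k$ for $\SL_2(\ZZ)$ with rational Fourier coefficients. For double Eisenstein series one also knows a basis and a formula for Hecke eigenforms~\cite{GKZ,T}. The introduction of~\cite{HST} records the corresponding problems for $\TE_k$ as open. In this paper we find the dimension of $\TE_k$, all relations in it, and a formula for eigenforms. Throughout, $k$ is even.

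\begin{mainthm}\label{main:dimension}
For every even $k\geq10$,
\[
 \dim_\QQ\TE_k=\left\lfloor\frac{(k+2)^2}{16}\right\rfloor+1.
\]
\end{mainthm}

The linear shuffle relations alone give the upper bound $k(k-2)/8$. This bound is attained for $k\leq10$, see Remark~\ref{rem:small}, and asymptotically it is twice the true dimension.

The missing relations come from the \emph{symmetric sums}
\[
 U_{k_1,k_2,k_3}=\sum_{\sigma\in\Sy_3}S_{k_{\sigma(1)},k_{\sigma(2)},k_{\sigma(3)}}.
\]
If $a,b,c\geq2$ and $a+b+c=k$, the analogue of Hoffman's symmetric sum formula~\cite{H} reads
\begin{align}\label{eq:symmetric-sum}
 U_{a,b,c}=
 \begin{cases}
 4G_k-4G_{a+b}G_c,&a,b\text{ odd},\\
 4G_k-4(G_{a+b}G_c+G_{a+c}G_b+G_{b+c}G_a)+8G_aG_bG_c,&a,b,c\text{ even}.
 \end{cases}
\end{align}
Let $\Mod_k$ be the space of modular forms of weight $k$ with rational Fourier coefficients, and put
\[
 \QM_k=\Mod_k\oplus G_2\Mod_{k-2}\oplus\QQ\,G_2^2G_{k-4}\qquad(k\geq8).
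\]
A quasimodular form is an element of $\CC[G_2,G_4,G_6]$, and its depth is its degree in $G_2$.

\begin{mainthm}\label{main:relations}
Let $k\geq8$ be even. Consider a formal $\QQ$-linear combination of the $S_{a,b,c}$ of weight $k$, and let $F\in\TE_k$ be its value.
\begin{enumerate}[(i)]
\item The series $F$ has rational Fourier coefficients if and only if, modulo linear shuffle relations, the combination is a combination of symmetric sums. This is the case whenever $F$ is quasimodular.
\item The series $F$ is quasimodular of weight $k$ and depth at most two if and only if, modulo linear shuffle relations, the combination is a combination of the $U_{a,b,c}$ with $a,b,c\geq2$. For $k\geq10$ these sums span $\QM_k$.
\end{enumerate}
In particular, every linear relation among the $S_{a,b,c}$ of weight $k$ follows from the linear shuffle relations, formula \eqref{eq:symmetric-sum} and the polynomial relations among $G_2,G_4,G_6,\ldots$.
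\end{mainthm}

This gives a presentation of $\TE_k$, from which a basis can be extracted in any given weight by rational linear algebra. We do not obtain a closed description, uniform in $k$, of a set of indices which gives a basis of all of $\TE_k$.

The theorem also shows which relations among symmetric triple zeta values are constant terms of modular forms in $\TE_k$. They are all consequences of the linear shuffle relations, the symmetric sum formula and Euler's formula for $\zeta(2m)$. Modulo $\zeta(2)$, the linear shuffle relations and the symmetric sums leave $\lfloor(k-2)^2/16\rfloor$ generators. On the other hand, Bachmann and Risan~\cite{BR} showed that the symmetric triple zeta values of weight $k$ span, modulo $\zeta(2)$, a space of dimension at most $k/2-1-\dim_\QQ\Mod_k$. From weight $10$ on, there are therefore relations among these values which do not lift to quasimodular forms in $\TE_k$.

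Our last result is the formula for eigenforms. For even $k\geq10$ and even $r$ with $4\leq r\leq k/2$, put
\[
 T_r=T_{k-r}=\tfrac14U_{3,k-r-3,r}.
\]
For a cusp form $f$ of weight $k$, let $r_f^+$ and $r_f^-$ be the even and the odd part of the period polynomial $\int_0^{i\infty}f(\tau)(X-\tau Y)^{k-2}d\tau$. Define numbers $p_r$ by
\[
 r_f^+(X+Y,Y)=\sum_{r=1}^{k-1}\binom{k-2}{r-1}p_rX^{r-1}Y^{k-r-1}.
\]

\begin{mainthm}\label{main:eigenform}
Let $f$ be a normalized cuspidal Hecke eigenform of weight $k$, and let all sums run over the even $r$ with $4\leq r\leq k-4$. Put
\[
 \nu=\frac4{3(k-6)}\sum_r(p_r-p_2)\left(1+\binom kr\frac{B_rB_{k-r}}{2B_k}\right),
 \qquad
 \alpha_r=p_r-p_2+\nu(r-1)(k-r-1).
\]
Then $\sum_r\alpha_rT_r=C_f\,f$, where
\[
 C_f=\sum_r\alpha_r\left(\frac1{(k-1)!}+\frac{B_r}{r!\,(k-r-1)!}\right)\neq0.
\]
\end{mainthm}

For example, the discriminant $\Delta=q\prod_{N\geq1}(1-q^N)^{24}$ is given by
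\begin{align}\label{eq:delta}
 \frac{\Delta}{5600}=239\,(2S_{3,3,6}+S_{3,6,3})-96\,(S_{3,5,4}+S_{5,3,4}+S_{3,4,5}).
\end{align}
Main Theorem~\ref{main:eigenform} follows from \eqref{eq:symmetric-sum} by the method of Kohnen and Zagier~\cite{KoZ}, see also~\cite{P}. The main work of the paper is to show that there are no further relations. The imaginary part of a relation is a relation among series of depth two. We use this to construct an equivariant cocycle on the Voronoi complex of $\GL_3(\ZZ)$, and then apply the vanishing of the first cohomology of this group. The idea of matching Lie monomials with Voronoi cells is due to Goncharov~\cite{G1}, who used it for multiple zeta values of depth three. The symmetric sums with an entry equal to $1$ have no imaginary part, and we separate them by the poles of their Mellin transforms. No unproved statement about zeta values is needed.

The paper is organized as follows. Section~\ref{sec:prelim} introduces generating series and the linear shuffle relations. In Section~\ref{sec:sums} we evaluate the symmetric sums and determine their span. In Section~\ref{sec:complete} we prove Main Theorems~\ref{main:dimension} and~\ref{main:relations}, and in Section~\ref{sec:eigenforms} we prove Main Theorem~\ref{main:eigenform}.

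\section{Symmetric multiple Eisenstein series}\label{sec:prelim}

We fix an even weight $k\geq4$ and put $n=k-3$, which is odd. We write $D=q\frac d{dq}$ and $\lambda_a=q^a/(1-q^a)$.

\subsection{Generating series}

Let $Y_\theta$, for $\theta\in\QQ$, be noncommuting letters. We define a linear map on words by
\[
 \br{Y_{\theta_0}\cdots Y_{\theta_d}}=\exp\Bigl(\sum_{j=1}^d(\theta_{j-1}-\theta_j)x_j\Bigr).
\]
Its value does not change when the same number is added to all the $\theta_j$.

A \emph{mould} is a sequence $F$ of power series $F(x_1,\ldots,x_d)$, one for each $d\geq0$. The product of moulds and an anti-automorphism $F\mapsto\overline F$ are given by
\[
 (FF')(x_1,\ldots,x_d)=\sum_{j=0}^dF(x_1,\ldots,x_j)F'(x_{j+1},\ldots,x_d),
\]
\[
 \overline F(x_1,\ldots,x_d)=(-1)^dF(-x_d,\ldots,-x_1).
\]
Let $G$, $S$ and $Z$ be the moulds in which $x_1^{k_1-1}\cdots x_d^{k_d-1}$ has the coefficient
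\[
 G_{k_1,\ldots,k_d},\qquad S_{k_1,\ldots,k_d},\qquad
 \zeta^\shuffle(k_1,\ldots,k_d)/(-2\pi i)^{k_1+\cdots+k_d},
\]
respectively. Here $\zeta^\shuffle$ is the shuffle regularization of $\sum_{0<m_1<\cdots<m_d}m_1^{-k_1}\cdots m_d^{-k_d}$ with $\zeta^\shuffle(1)=0$. Then \eqref{eq:def-S} says that $S=G\overline G$.

We recall the definition of $G$ from~\cite{BT}, see also \cite[Section~2]{HST}. The shuffle regularized multiple divisor sums have the generating series
\begin{align}\label{eq:def-g}
 g(x_1,\ldots,x_d)=\sum_{a_1\geq\cdots\geq a_d\geq1}
 \frac{\lambda_{a_1}\cdots\lambda_{a_d}}{j_1!\,j_2!\cdots}\,\br{Y_{a_1}\cdots Y_{a_d}Y_0},
\end{align}
where $j_m$ is the number of indices $i$ with $a_i=m$. The mould $G$ is the convolution of $Z$ and $g$ with respect to Goncharov's coproduct~\cite{G2}. To write this out, put
\[
 A_t(x_1,\ldots,x_d)=Z(x_1-t,\ldots,x_d-t),\qquad
 A'_t(x_1,\ldots,x_d)=(-1)^dZ(t-x_d,\ldots,t-x_1).
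\]
For a mould $F$ define
\[
 F^\circ(x_1,\ldots,x_d)=\sum F(t_1,\ldots,t_m)\prod_{j=1}^mA'_{t_j}(\alpha_j)A_{t_j}(\beta_j).
\]
The sum runs over all ways of writing $(x_1,\ldots,x_d)$ as a concatenation $\alpha_1t_1\beta_1\cdots\alpha_mt_m\beta_m$ of single variables $t_j$ and possibly empty sequences $\alpha_j,\beta_j$. The coproduct formula then becomes
\begin{align}\label{eq:G-mould}
 G=A_0\,g^\circ.
\end{align}
Indeed, the $t_j$ mark the letters $e_1$ which are kept in the second factor of the coproduct, and $A'_t$ and $A_t$ are the iterated integrals from $1$ to $0$ and from $0$ to $1$. The map $F\mapsto F^\circ$ is multiplicative. Since $\overline{A_t}=A'_{-t}$, it also commutes with $F\mapsto\overline F$. Therefore
\begin{align}\label{eq:S-mould}
 S=A_0\,(g\overline g)^\circ A'_0.
\end{align}

\subsection{The linear shuffle relations}

Let $\Pol\subset\QQ[\ell_1,\ell_2,\ell_3]$ be the space of homogeneous polynomials of degree $n$. A polynomial $P$ acts on power series by
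\[
 P(F)=P(\partial_{x_1},\partial_{x_2},\partial_{x_3})F\big|_{x_1=x_2=x_3=0},
\]
so that $P\br{Y_aY_bY_cY_d}=P(a-b,b-c,c-d)$. We put $S[P]=P(S(x_1,x_2,x_3))$. In this way $\Pol$ is the space of formal combinations of the $S_{a,b,c}$ of weight $k$, and $\TE_k=S[\Pol]$.

For $u_1+u_2+u_3+u_4=0$, write $F\{u_1,u_2,u_3,u_4\}=F(u_1,u_1+u_2,u_1+u_2+u_3)$. The \emph{linear shuffle relations} in depth three, proved in~\cite{HST}, state that $F=S(x_1,x_2,x_3)$ satisfies
\begin{align}\label{eq:linear-shuffle}
 F\{\alpha,u_4,\beta\}=(-1)^{|\beta|}F\{\alpha\shuffle\overleftarrow\beta,u_4\}
\end{align}
for every decomposition $(u_1,u_2,u_3)=\alpha\beta$. Here $\overleftarrow\beta$ is the reversed sequence and $|\beta|$ is its length. Let $\mathcal L$ be the space of homogeneous rational polynomials of degree $n$ satisfying \eqref{eq:linear-shuffle}. Its annihilator $\Rel\subset\Pol$ is the space of linear shuffle relations of weight $k$, and $S[\Rel]=0$.

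\begin{lem}\label{lem:lie}
A polynomial $P\in\Pol$ lies in $\Rel$ if and only if $P\br{[[[Y_a,Y_b],Y_c],Y_d]}=0$ for all $a,b,c,d$. Moreover, $\dim_\QQ\Pol/\Rel=k(k-2)/8$.
\end{lem}

\begin{proof}
Attach to $F$ the multilinear element
\[
 E_F=\sum_{\sigma\in\Sy_4}F\{u_{\sigma(1)},\ldots,u_{\sigma(4)}\}X_{\sigma(1)}\cdots X_{\sigma(4)}.
\]
A multilinear element is a Lie polynomial if and only if it equals $\sum_wc_w\ad(w)X_4$, where $c_w$ is its coefficient of $wX_4$. For $E_F$ this condition is \eqref{eq:linear-shuffle}. If $F=\br W$, then $E_F$ is the multilinear part of the image of $W$ under $Y_\theta\mapsto\sum_ie^{\theta u_i}X_i$. By the Dynkin--Specht--Wever theorem, $\mathcal L$ is therefore spanned by the parts of degree $n$ of the series $\br W$, where $W$ is a Lie monomial of length four. This proves the first assertion.

The map $F\mapsto E_F$ identifies $\mathcal L$ with the $\Sy_4$-invariants in $\mathrm{Lie}_4\otimes\operatorname{Sym}^nV$, where $V$ is the standard representation of dimension three. The character of $\mathrm{Lie}_4$ is $6$ at the identity, $-2$ at the three double transpositions and zero elsewhere. The corresponding values for $\operatorname{Sym}^nV$ are $\binom{n+2}2$ and $-(n+1)/2$. Hence $\dim_\QQ\mathcal L=(n+1)(n+3)/8$.
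\end{proof}

Let $\Psym\subset\Pol$ be the subspace of symmetric polynomials. It corresponds to the combinations of symmetric sums. Put $\ell_0=-\ell_1-\ell_2-\ell_3$, and let $\Pinv\subset\Psym$ consist of the polynomials which are invariant under all permutations of $\ell_0,\ell_1,\ell_2,\ell_3$.

\begin{prop}\label{prop:dihedral}
One has $\Psym\cap\Rel=\Pinv$, and $\dim_\QQ\Psym/\Pinv=\lfloor k^2/16\rfloor$.
\end{prop}

\begin{proof}
For $P\in\Psym$ put $Q(x,y,z)=P(x,y,z)-P(x,y,-x-y-z)$. Then $P\in\Pinv$ if and only if $Q=0$. Since $P$ is symmetric and odd, reversing a word changes the sign of its value under $P$. With $x=a-b$, $y=b-c$ and $z=c-d$, we get
\begin{align*}
 \tfrac12P\br{[[[Y_a,Y_b],Y_c],Y_d]}
 ={}&P(x,y,z)-P(-x,x+y,z)\\
 &-P(-x-y,x,y+z)+P(-y,-x,x+y+z)\\
 ={}&Q(x,y,z)-Q(-x,x+y,z).
\end{align*}
Thus $\Pinv\subset\Rel$. Conversely, let $P\in\Psym\cap\Rel$. Then $Q$ is invariant under $(x,y)\mapsto(-x,x+y)$ and under $(x,y)\mapsto(y,x)$. These two reflections generate a dihedral group of order $12$, which contains $(x,y)\mapsto(-x,-y)$. Also $Q$ changes its sign under $z\mapsto-x-y-z$. Applying the last two symmetries twice in alternation gives $Q(x,y,z)=Q(x,y,z+2x+2y)$. So $Q$ does not depend on $z$, and hence $Q=-Q=0$.

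The basic invariants have degrees $1,2,3$ for $\Psym$ and $2,3,4$ for $\Pinv$. Keeping the odd degrees, we see that $\dim_\QQ\Psym/\Pinv$ is the coefficient of $t^n$ in
\[
 \frac{t+t^3}{(1-t^2)^2(1-t^6)}-\frac{t^3}{(1-t^2)(1-t^4)(1-t^6)}=\frac t{(1-t^2)^2(1-t^4)}.
\]
This coefficient is $\lfloor k^2/16\rfloor$.
\end{proof}

\section{Symmetric sums}\label{sec:sums}

The stuffle product formula can fail for shuffle regularized series with an entry equal to $1$. In this section we compute the effect of this failure on the symmetric sums.

\subsection{Evaluation}

Put
\[
 L_m(x)=\frac{e^xq^m}{1-e^xq^m},\qquad
 g_j(x)=\sum_{m\geq1}m^jL_m(x),\qquad
 H(x,y)=\sum_{m,m'\geq1}\min(m,m')L_m(x)L_{m'}(y).
\]
For a series $F(x)$ in one variable, $F[x,y]$ and $F[x,y,z]$ denote its divided differences.

Let $r_x,r_y,r_z$ be commuting symbols of square zero. For a mould $F$ with constant term $1$, put $F^{\mathrm{ab}}=\sum F(t_1,\ldots,t_d)r_{t_1}\cdots r_{t_d}$, where the sum is over all sequences of distinct elements of $\{x,y,z\}$. The map $F\mapsto F^{\mathrm{ab}}$ is multiplicative. We denote the coefficients of $r_x$, $r_xr_y$ and $r_xr_yr_z$ in $\log F^{\mathrm{ab}}$ by $\kappa^F(x)$, $\kappa^F(x,y)$ and $\kappa^F(x,y,z)$. Below, $\sum_{\mathrm{cyc}}$ is the sum over the three cyclic permutations of $x,y,z$.

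\begin{prop}\label{prop:cumulants}
One has $\kappa^G(x)=G(x)$ and
\begin{align*}
 \kappa^G(x,y)&=-G[x,y]-\tfrac1{24}+\tfrac12\bigl(g_1(x)+g_1(y)\bigr),\\
 \kappa^G(x,y,z)&=2G[x,y,z]-\frac{2\zeta(3)}{(-2\pi i)^3}
 +\sum_{\mathrm{cyc}}\Bigl(\tfrac16g_2(x)-\tfrac12g_1[x,y]-\tfrac12H(x,y)\Bigr).
\end{align*}
\end{prop}

\begin{proof}
We start with $Z$. By the regularization theorem of~\cite{IKZ}, the commutative generating series of the shuffle and of the stuffle regularized values differ by a factor which involves only the entry $1$. The stuffle product and $\zeta^\shuffle(1,\ldots,1)=0$ therefore give
\begin{align}\label{eq:kappa-Z}
 \kappa^Z(x,y)=-Z[x,y]-\tfrac1{24},\qquad
 \kappa^Z(x,y,z)=2Z[x,y,z]-\frac{2\zeta(3)}{(-2\pi i)^3}.
\end{align}
Put $\gamma(x)=-\frac12\coth(x/2)$ and $\beta(x)=Z(x)-Z(-x)$. Euler's formula for $\zeta(2m)$ says that $\beta(x)=\gamma(x)+1/x$. Write $u=y-x$ and $v=z-x$. By \eqref{eq:G-mould},
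\begin{align}\label{eq:log-G}
 \log G^{\mathrm{ab}}=\log Z^{\mathrm{ab}}+\log g^{\mathrm{ab}}\big|_{r_t\mapsto r_t(A'_tA_t)^{\mathrm{ab}}},
\end{align}
and \eqref{eq:kappa-Z} shows that this substitution is
\begin{align}\label{eq:substitution}
 r_x\longmapsto r_x\Bigl(1+\beta(u)r_y+\beta(v)r_z+\bigl(\beta(u)\beta(v)-\beta[u,v]-\tfrac1{12}\bigr)r_yr_z\Bigr),
\end{align}
and similarly for $r_y$ and $r_z$.

Next we treat $g$. Inserting $\lambda_a^j=\sum_m\binom{m-1}{j-1}q^{am}$ in \eqref{eq:def-g}, we obtain $g(x)=g_0(x)$ and
\begin{align*}
 g(x,y)={}&\sum_{m<m'}L_m(x)L_{m'}(y)+\frac12\sum_m(m-1)L_m(y),\\
 g(x,y,z)={}&\sum_{m<m'<m''}L_m(x)L_{m'}(y)L_{m''}(z)+\frac16\sum_m\binom{m-1}2L_m(z)\\
 &+\frac12\sum_{m<m'}\bigl((m'-m-1)L_m(x)+(m-1)L_m(y)\bigr)L_{m'}(z).
\end{align*}
Symmetrizing and taking the logarithm gives
\begin{align*}
 \kappa^g(x,y)={}&\sum_m\Bigl(-L_m(x)L_m(y)+\frac{m-1}2\bigl(L_m(x)+L_m(y)\bigr)\Bigr),\\
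 \kappa^g(x,y,z)={}&2\sum_mL_m(x)L_m(y)L_m(z)-\frac12\sum_{\mathrm{cyc}}H(x,y)\\
 &+\sum_{\mathrm{cyc}}\sum_m\Bigl(\frac13\binom{m-1}2L_m(x)-\frac{m-2}2L_m(x)L_m(y)\Bigr).
\end{align*}
Partial fractions with respect to $q^m$ give
\begin{align*}
 L_m(x)L_m(y)&=\bigl(\gamma(u)-\tfrac12\bigr)L_m(x)+\bigl(\gamma(-u)-\tfrac12\bigr)L_m(y),\\
 L_m(x)L_m(y)L_m(z)&=\sum_{\mathrm{cyc}}\bigl(\gamma(u)-\tfrac12\bigr)\bigl(\gamma(v)-\tfrac12\bigr)L_m(x).
\end{align*}
Hence
\begin{align*}
 \kappa^g(x,y)={}&\gamma(x-y)\bigl(g(x)-g(y)\bigr)+\tfrac12\bigl(g_1(x)+g_1(y)\bigr),\\
 \kappa^g(x,y,z)={}&\sum_{\mathrm{cyc}}\Bigl(\bigl(2\gamma(u)\gamma(v)-\tfrac16\bigr)g(x)
 +\tfrac12\gamma(x-y)\bigl(g_1(x)-g_1(y)\bigr)\\
 &\hspace{3em}+\tfrac16g_2(x)-\tfrac12H(x,y)\Bigr).
\end{align*}

It remains to make the substitution \eqref{eq:substitution}. In degree two it adds $-\beta(x-y)(g(x)-g(y))$, which turns the first term of $\kappa^g(x,y)$ into $-g[x,y]$. In degree three, the terms containing $g_1$ combine in the same way to $-\frac12\sum_{\mathrm{cyc}}g_1[x,y]$. The total coefficient of $g(x)$ is
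\begin{align*}
 &2\gamma(u)\gamma(v)-\gamma(u)\beta(v)-\beta(u)\gamma(v)+\beta(u)\beta(v)
 +\beta(u-v)\bigl(\gamma(u)-\gamma(v)\bigr)-\beta[u,v]-\tfrac14\\
 &\qquad=\frac1{uv}+\gamma[u,v]-\beta[u,v]=\frac2{uv}.
\end{align*}
Here we used the addition formula $\gamma(u)\gamma(v)=\frac14-\gamma(u-v)(\gamma(u)-\gamma(v))$. These terms sum to $2g[x,y,z]$. Since $G(x)=Z(x)+g(x)$, the proposition follows from \eqref{eq:kappa-Z} and \eqref{eq:log-G}.
\end{proof}

For a polynomial $\Pi(a,b)$, we put
\[
 H[\Pi]=\Pi(\partial_x,\partial_y)H\big|_{x=y=0}=\sum_{a,b\geq1}\Pi(a,b)\frac{q^{a+b}}{(1-q^a)(1-q^b)(1-q^{a+b})}.
\]

\begin{cor}\label{cor:sums}
The symmetric sums of even weight have rational Fourier coefficients, and \eqref{eq:symmetric-sum} holds. If $k\geq6$ and $P\in\Psym$, then
\[
 S[P]+\tfrac12H[P(a,b,0)]
\]
is quasimodular. It belongs to $\QM_k$ if $k\geq8$.
\end{cor}

\begin{proof}
Since $S=G\overline G$, each $\kappa^S$ is twice the part of even weight of the corresponding $\kappa^G$. The generating series of the $U_{a,b,c}$ is
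\[
 \kappa^S(x,y,z)+\sum_{\mathrm{cyc}}\kappa^S(x,y)\kappa^S(z)+\kappa^S(x)\kappa^S(y)\kappa^S(z).
\]
This gives the rationality. In Proposition~\ref{prop:cumulants}, only the divided differences of $G$ contain monomials in which every variable occurs. This gives \eqref{eq:symmetric-sum}.

The coefficient of $x^j$ in $g_1(x)$ is $DG_j/j$ for $j\geq1$, and the constant coefficient of $\kappa^G(x,y)$ is zero. The coefficient of $x^n$ in $g_2(x)$ is $D^2G_{k-4}/(n(n-1))$. Apart from the terms with $H$, a symmetric sum of weight $k$ is thus a combination of
\[
 G_k,\quad G_aG_b,\quad G_aG_bG_c,\quad DG_{k-2},\quad G_aDG_b,\quad D^2G_{k-4},
\]
where all indices are even and the total weight is $k$. For $k\geq8$ these forms lie in $\QM_k$. Finally, the terms with $H$ contribute $-3H[P(a,b,0)]$ to $6S[P]$.
\end{proof}

\subsection{The sums with an entry equal to one}

We call a symmetric polynomial $\Pi(a,b)$ \emph{invariant} if it is unchanged under all permutations of $a$, $b$ and $-a-b$.

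\begin{prop}\label{prop:poles}
Let $k\geq8$, and let $\Pi(a,b)$ be symmetric and homogeneous of degree $n$. If $H[\Pi]$ is quasimodular of weight $k$ and depth at most two, then $\Pi$ is invariant.
\end{prop}

\begin{proof}
Put $q=e^{-t}$ and
\[
 \varphi(x,y)=\frac1{8\sinh\frac x2\sinh\frac y2\sinh\frac{x+y}2},\qquad
 \Phi_s(a,b)=\int_0^\infty\varphi(ta,tb)\,t^{s-1}dt.
\]
For $\operatorname{Re}s>3$, the function $ab\,\Phi_s(a,b)$ is smooth on the half-plane $a+b>0$ and holomorphic in $s$. Moreover, $\Phi_s$ is homogeneous of degree $-s$. For large $\operatorname{Re}s$, the Mellin transform of $H[\Pi]$ with respect to $t$ is therefore
\[
 \Lambda(s)=\sum_{N\geq1}N^{n-s}\sum_{0<b<N}h_s(b/N),\qquad h_s(v)=\Pi(1-v,v)\Phi_s(1-v,v).
\]
We have $h_s(1-v)=h_s(v)$, and $h_s(v)\sim\sum_{j\geq0}c_j(s)v^{j-1}$ as $v\to0$. Apply the Euler--Maclaurin formula to $h_s(v)-c_0(s)/(v(1-v))$ and use the expansion of the harmonic numbers. For every $J$ we get, locally uniformly in $s$,
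\[
 \sum_{0<b<N}h_s(b/N)=2c_0(s)N\log N+C(s)N+2\sum_{j=1}^Jc_j(s)\zeta(1-j)N^{1-j}+O(N^{-J}),
\]
with $C$ holomorphic. Thus $\Lambda$ continues meromorphically to $\operatorname{Re}s>3$. It has a double pole at $s=n+2$ if $c_0(n+2)\neq0$. For $1\leq j\leq n-2$, its residue at $s=n+2-j$ is $2\zeta(1-j)c_j(n+2-j)$.

Now use the coordinates $w=a+b/2$ and $b$, and write $\Pi=\sum_i\pi_iw^{n-i}b^i$. Suppose that $\pi_j\neq0$ for some even $j\leq n-3$. Choose the least such $j$, and put $s=n+2-j\geq5$. The function $b\,\Pi\Phi_s$ is homogeneous of degree $j-1$, so its Taylor expansion in $b$ has the form $\sum_id_iw^{j-1-i}b^i$. The number $c_j(s)$ is the coefficient of $b^j$ after substituting $w=1-b/2$. The terms with $i<j$ become polynomials of degree less than $j$, and hence $c_j(s)=d_j$. For fixed $w$, the function $b\,\Phi_s$ is even in $b$. By the choice of $j$,
\[
 c_j(s)=d_j=\pi_j\int_0^\infty\frac{t^{s-2}}{4\sinh^2(t/2)}\,dt\neq0.
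\]
So $\Lambda$ has a double pole at $k-1$ if $j=0$, and a pole at $k-1-j\in[5,k-3]$ if $j\geq2$. On the other hand, a quasimodular form of weight $k\geq8$ and depth at most two has the form $f_0+Df_1+D^2f_2$, with $f_i$ modular of weight $k-2i$. In $\operatorname{Re}s>3$ its Mellin transform has at most simple poles, located at $k$, $k-1$ and $k-2$. This is a contradiction.

Hence $\pi_i=0$ for all even $i\leq n-3$. Put $c=-a-b$. The exchange of $a$ and $c$ fixes $b$ and sends $w=(a-c)/2$ to $-w$, so that
\[
 \Pi(a,b)-\Pi(c,b)=\pi_{n-1}(a-c)b^{n-1}.
\]
The sum of the left-hand side over the cyclic permutations of $(a,b,c)$ vanishes. At $(1,2,-3)$, the sum of the right-hand side is $\pi_{n-1}(2^{n+1}+3^{n-1}-5)$. Therefore $\pi_{n-1}=0$, and $\Pi$ is invariant.
\end{proof}

\subsection{The span of the symmetric sums}

We need two classical facts. First, by the theorems of Rankin and Eichler--Shimura, $\Mod_k$ is spanned by $G_k$ and the products $G_rG_{k-r}$ with $r$ even and $4\leq r\leq k-4$, see~\cite{KoZ}. Second, the differential equation of the Weierstrass function gives, with $r$ in the same range,
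\[
 \sum_r(r-1)(k-r-1)G_rG_{k-r}=\frac{(k-6)(k^2-1)}{12}\,G_k.
\]
For $k\geq10$, formula \eqref{eq:symmetric-sum} gives $T_r=G_k-G_rG_{k-r}$. Since $\sum_r(r-1)(k-r-1)=(k-6)(k^2-10)/12$, we obtain
\begin{align}\label{eq:eisenstein}
 G_k=-\frac4{3(k-6)}\sum_r(r-1)(k-r-1)T_r.
\end{align}

\begin{thm}\label{thm:sums}
Let $k\geq8$ be even.
\begin{enumerate}[(i)]
\item For $P\in\Psym$, the following are equivalent: $S[P]$ is quasimodular of weight $k$ and depth at most two; $P(a,b,0)$ is invariant; $P$ is congruent modulo $\Pinv$ to a multiple of $\ell_1\ell_2\ell_3$.
\item If $k\geq10$, the sums $U_{a,b,c}$ with $a,b,c\geq2$ span $\QM_k$. A basis of $S[\Psym]/\QM_k$ is given by the $U_{1,b,k-1-b}$ with $1\leq b<k/2$, omitting the even $b\leq k/3$. In particular,
\[
 \dim_\QQ S[\Psym]=\frac k2+1.
\]
\end{enumerate}
\end{thm}

\begin{proof}
In (i), the first condition implies the second by Corollary~\ref{cor:sums} and Proposition~\ref{prop:poles}. An invariant polynomial is a polynomial in the second and third elementary symmetric functions of $a,b,-a-b$. The same polynomial in the elementary symmetric functions of $\ell_0,\ldots,\ell_3$ is an element of $\Pinv$ which restricts to it at $\ell_3=0$. So the second condition implies the third. The third implies the first by Proposition~\ref{prop:dihedral} and \eqref{eq:symmetric-sum}.

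Let $k\geq10$. The span of the sums with $a,b,c\geq2$ lies in $\QM_k$. It contains all $T_r$, hence $G_k$ by \eqref{eq:eisenstein}, and hence $\Mod_k$. From $U_{3,k-5,2}$ we then obtain $G_2G_{k-2}$. The sums $U_{2,a,b}$ with even $a,b\geq4$ give the rest of $G_2\Mod_{k-2}$, and $U_{2,2,k-4}$ gives $G_2^2G_{k-4}$. So this span is $\QM_k$.

By (i), the quotient $S[\Psym]/\QM_k$ is isomorphic to the space of symmetric polynomials of degree $n$ in two variables modulo the invariant ones. The symmetric polynomials have the basis $a^{n-j}b^j+a^jb^{n-j}$, with $0\leq j\leq k/2-2$, and these correspond to nonzero multiples of the $U_{1,j+1,k-2-j}$. The invariant ones have the basis
\[
 \bigl(ab(a+b)\bigr)^j(a^2+ab+b^2)^{(n-3j)/2}\qquad(j\text{ odd},\ 3j\leq n),
\]
whose elements have exact order $j$ in $b$. This gives the stated basis, which has $k/2-1-\lfloor k/6\rfloor$ elements. Finally, $\dim_\QQ\QM_k=\dim_\QQ\Mod_k+\dim_\QQ\Mod_{k-2}+1=\lfloor k/6\rfloor+2$.
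\end{proof}

\section{Completeness of the relations}\label{sec:complete}

In this section the imaginary part of a $q$-series is taken coefficientwise. Our aim is the following statement.

\begin{thm}\label{thm:imaginary}
Let $P\in\Pol$. If the imaginary part of $S[P]$ is quasimodular, in particular if it is zero, then $P\in\Psym+\Rel$.
\end{thm}

\subsection{Series of depth two}

For $R\in\CC[a,b]$, put
\[
 \Psi[R]=\sum_{1\leq a<b}R(a,b)\lambda_a\lambda_b+\frac12\sum_{a\geq1}R(a,a)\lambda_a^2.
\]
The next lemma allows complex coefficients and several weights at once. This is what makes it unnecessary to separate the odd zeta values from each other.

\begin{lem}\label{lem:depth-two}
Suppose that $R(-a,-b)=-R(a,b)$ and $R(-a,b-a)=-R(a,b)$. If $\Psi[R]$ is quasimodular, then $R=0$.
\end{lem}

\begin{proof}
We first express $\Psi[R]$ in terms of the series $e_j=\sum_Na_N q^N$ with $a_N=\sigma_j(N)$. Let $R_m$ be homogeneous of odd degree $m$. The reflections $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(b-a,b)$ have a product whose cube is $-1$. A linear form which annihilates the invariants of both reflections is fixed by this product, and so it vanishes in odd degree. Hence $R_m$ is a sum of two such invariants. Equivalently,
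\begin{align}\label{eq:R-decomposition}
 R_m(a,b)=\Pi(a,b)-\bigl(\Pi'(a,b)-\Pi'(a,b-a)\bigr)
\end{align}
with symmetric homogeneous polynomials $\Pi,\Pi'$ of degree $m$. Write
\[
 \Pi=\sum_{j\text{ even}}\pi_j(a^jb^{m-j}+a^{m-j}b^j).
\]
Using $\lambda_a\lambda_b=\lambda_{a+b}(1+\lambda_a+\lambda_b)$ and $D\lambda_N=N(\lambda_N+\lambda_N^2)$, we obtain the Liouville type identity
\begin{align}\label{eq:liouville}
 \Psi[R_m]=\sum_{j\text{ even}}\pi_je_je_{m-j}+\frac12\Pi'(1,0)De_{m-1}
 -\frac12\sum_{N\geq1}\lambda_N\sum_{a=1}^N\Pi'(a,N-a).
\end{align}
The last term is a linear combination of $e_0,\ldots,e_{m+1}$.

Next we consider asymptotic expansions for $q=e^{-t}$ and $t\to0^+$. The Mellin transform of $e_j$ is $\Gamma(s)\zeta(s)\zeta(s-j)$. For $r\geq1$, the coefficient of $t^r$ in the expansion of $e_j$ is therefore $(-1)^r\zeta(-r)\zeta(-r-j)/r!$. For odd $j$ it vanishes, and the expansion is
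\[
 j!\,\zeta(j+1)t^{-j-1}-\frac{\delta_{j,1}}{2t}-\frac12\zeta(-j).
\]
In particular, the expansion of a quasimodular form has no positive powers of $t$. For even $j$, the coefficient vanishes if $r$ is even. If $r$ is odd, the functional equation shows that it equals
\[
 C_j\,\frac{(r+j)!}{(2\pi)^{2r}}\sum_{N\geq1}\frac{\sigma_j(N)}{N^{r+j+1}},
\]
where $C_j\neq0$ is independent of $r$.

Assume now that $R\neq0$, and let $R_m$ be its homogeneous part of highest degree. Apply \eqref{eq:liouville} to all homogeneous parts of $R$. For odd $r\geq1$, the coefficient of $t^r$ in the expansion of $\Psi[R]$ takes the form
\[
 \frac{r!}{(2\pi)^{2r}}\sum_{N\geq1}p_N(r)N^{-r}.
\]
Here the $p_N$ are polynomials of degree at most $m+1$ whose coefficients are bounded in $N$. If $\Psi[R]$ is quasimodular, this expression vanishes for all odd $r$. Then every $p_N$ is zero, because the first nonzero term would dominate as $r\to\infty$. Only $R_m$ contributes to the coefficient of $r^{m+1}$ in $p_N$. After multiplication by $N^{m+2}$, this coefficient is
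\[
 \sum_{\substack{0\leq j<m\\ j\text{ even}}}C'_j\pi_j\sigma_j(N)+C'\,\Pi'(1,0)N\sigma_{m-1}(N)+C''\sigma_{m+1}(N),
\]
where the constants do not depend on $N$ and $C'_j,C'\neq0$. Let $N$ run through the primes, for which $\sigma_j(N)=1+N^j$. We find $\Pi'(1,0)=0$ and $\Pi=0$.

Finally, we insert \eqref{eq:R-decomposition} into $R_m(a,b)+R_m(-a,b-a)=0$. This shows that the polynomial $\Pi'(a,b)-\Pi'(-a,b)$ is invariant under $b\mapsto b-a$. It is thus independent of $b$ and equal to $2\Pi'(1,0)a^m=0$. So $\Pi'$ is even in $a$, and by symmetry it is even in $b$. Its degree is odd, so $\Pi'=0$. This gives $R_m=0$, a contradiction.
\end{proof}

For $s\in\QQ$, let $\delta_s$ be the derivation given by
\[
 \delta_s(Y_\theta)=[Y_{\theta+s}+Y_{\theta-s},Y_\theta].
\]

\begin{prop}\label{prop:six-term}
Let $P\in\Pol$. If the imaginary part of $S[P]$ is quasimodular, then
\begin{align}\label{eq:six-term}
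 P\br{\delta_s[Y_a,[Y_b,Y_c]]}=0\qquad\text{for all }a,b,c,s\in\QQ.
\end{align}
\end{prop}

\begin{proof}
Put $F=g\overline g$. This mould has rational coefficients. The series $F(x)=g(x)-g(-x)$ is odd, and \eqref{eq:def-g} gives
\[
 F(x_1,x_2)=\sum_{1\leq a<b}\lambda_a\lambda_b\br{[Y_b,[Y_a,Y_0]]}+\frac12\sum_{a\geq1}\lambda_a^2\br{[Y_a,[Y_a,Y_0]]}.
\]
Sort the terms of $S(x_1,x_2,x_3)$ in \eqref{eq:S-mould} by the number $j$ of variables which enter through the factors $A_t$ and $A'_t$. The part of degree $m$ of the product of these factors has coefficients in $i^{m+j}\RR$. In the odd total degree $n$, the terms with $j=0,2,3$ are therefore real. For $j=2$ this uses that $F(x)$ is odd. The terms with $j=1$ sum to $\mathcal D_ZF$, where
\begin{align*}
 \mathcal D_\phi F={}&\phi(x_1)F(x_2,x_3)+\phi(x_2-x_1)\bigl(F(x_1,x_3)-F(x_2,x_3)\bigr)\\
 &+\phi(x_3-x_2)\bigl(F(x_1,x_2)-F(x_1,x_3)\bigr)-\phi(-x_3)F(x_1,x_2).
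\end{align*}
With $z_p=\zeta(p)/(-2\pi i)^p$, we conclude that
\[
 i\operatorname{Im}S[P]=\sum_{p\geq3\text{ odd}}z_p\,P(\mathcal D_{x^{p-1}}F).
\]

For $\phi(x)=e^{sx}+e^{-sx}$ and a word $W$ of length three, the definitions give $\mathcal D_\phi\br W=\br{\delta_sW}$. Since $\delta_0=0$ and $\delta_{-s}=\delta_s$, we can write
\[
 P\br{\delta_s[Y_b,[Y_a,Y_0]]}=\sum_{p\geq3\text{ odd}}\frac{2s^{p-1}}{(p-1)!}R^{(p)}(a,b),
\]
where $R^{(p)}$ is homogeneous of the odd degree $n-p+1$. Then $i\operatorname{Im}S[P]=\Psi[\sum_pz_pR^{(p)}]$. Subtracting $a$ from all subscripts and using the antisymmetry of the bracket gives $R^{(p)}(-a,b-a)=-R^{(p)}(a,b)$. By Lemma~\ref{lem:depth-two}, $\sum_pz_pR^{(p)}=0$. The summands have different degrees and $z_p\neq0$, so every $R^{(p)}$ vanishes. Now \eqref{eq:six-term} follows by translating the subscripts.
\end{proof}

\subsection{A cocycle on the Voronoi complex}

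We recall the contractible cell complex $X$ of dimension three which is dual to Voronoi's decomposition of the space of positive definite ternary quadratic forms~\cite{So,A}. The group $\GL_3(\ZZ)$ acts on $X$. The cells are polytopes indexed by finite sets of pairs $\pm u$ of vectors in $\ZZ^3$, and larger sets index faces. We list one vector from each pair. Let $u_1,\ldots,u_4$ denote generators of $\ZZ^3$ with sum zero, and let $v_1,v_2,v_3$ denote a basis. The cells are:
\begin{enumerate}[(i)]
\item the vertices $\{u_1,u_2,u_3,u_4,u_1+u_2,u_2+u_3\}$, which are root systems of type $A_3$ and form one orbit,
\item the edges $\{u_1,u_2,u_3,u_4,u_1+u_2\}$,
\item the triangles $\{u_1,u_2,u_3,u_4\}$ and the hexagons $\{v_1,v_2,v_1+v_2,v_3\}$,
\item the three-dimensional cells $\{v_1,v_2,v_3\}$, each bounded by four triangles and by the six hexagons obtained by adding a vector $v_i\pm v_j$.
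\end{enumerate}
We will also use that
\begin{align}\label{eq:H1}
 H^1(\GL_3(\ZZ),W)=0
\end{align}
for every finite-dimensional algebraic representation $W$ over $\QQ$. For $\SL_3(\ZZ)$ this is proved in~\cite{R} and~\cite[\S16]{BMS}, and restriction to a subgroup of finite index is injective.

\begin{prop}\label{prop:voronoi}
The polynomials $P\in\Pol$ satisfying \eqref{eq:six-term} span a subspace of $\Pol/\Rel$ of dimension at most $\lfloor k^2/16\rfloor$.
\end{prop}

\begin{proof}
Let $W$ be the space of polynomial functions of $(\theta,\eta)\in\QQ^3\times\QQ^3$ which are homogeneous of degree $n$ in $\theta$ and linear in $\eta$. We attach to $P$ a one-cochain $\omega$ on $X$ with values in $W$.

Denote by $e(u_1,u_2|u_3,u_4)$ the edge in (ii), oriented from the vertex containing $u_1+u_3$ to the vertex containing $u_2+u_3$. Write $\theta=\sum\theta_iu_i$ and $\eta=\sum\eta_iu_i$, and put $y_i=Y_{\theta_i}$. The value of $\omega$ on this edge is defined to be
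\begin{align*}
 P\bigl\langle\,&\eta_1[y_1,[y_2,[y_3,y_4]]]-\eta_2[y_2,[y_1,[y_3,y_4]]]\\
 &+\eta_3[y_3,[y_4,[y_1,y_2]]]-\eta_4[y_4,[y_3,[y_1,y_2]]]\,\bigr\rangle.
\end{align*}
The $\theta_i$, and likewise the $\eta_i$, are determined only up to a common additive constant. The value does not depend on the first constant by translation invariance. It does not depend on the second by the Jacobi identity. The unoriented edge determines $(u_1,u_2|u_3,u_4)$ up to exchanges within the two pairs, the exchange of the pairs, and a global sign. An exchange within a pair reverses both the orientation and the sign of the value. The other two operations preserve both, the last one because $n+1$ is even. So $\omega$ is well defined, and it is $\GL_3(\ZZ)$-equivariant by construction. By Lemma~\ref{lem:lie}, $\omega=0$ if and only if $P\in\Rel$.

We show that \eqref{eq:six-term} implies $d\omega=0$. The boundary of a triangle is
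\[
 e(u_1,u_2|u_3,u_4)+e(u_2,u_3|u_1,u_4)+e(u_3,u_1|u_2,u_4).
\]
In the sum of the three values of $\omega$, the coefficient of each $\eta_i$ vanishes by the Jacobi identity.

Write a hexagon as $\{w_1,w_2,w_3,v\}$ with $w_1+w_2+w_3=0$, and read the indices modulo $3$. Its edges are
\[
 e_{i,\epsilon}=e(w_i-\epsilon v,\epsilon v\,|\,w_{i+1},w_{i+2})\qquad(i\in\ZZ/3\ZZ,\ \epsilon=\pm1).
\]
The end of $e_{i,\epsilon}$ and the beginning of $e_{i+1,-\epsilon}$ are both obtained from the hexagon by adding $w_i-\epsilon v$ and $w_{i+1}+\epsilon v$. So the sum of these six edges is the oriented boundary. Let $\theta=\sum_j\theta_jw_j+sv$, and let $\eta=\sum_j\eta_jw_j$ lie in the plane of the $w_j$. On $e_{i,\epsilon}$, the coordinates of $\theta$ are $(\theta_i,\theta_i+\epsilon s,\theta_{i+1},\theta_{i+2})$, and those of $\eta$ are $(\eta_i,\eta_i,\eta_{i+1},\eta_{i+2})$. With $y_j=Y_{\theta_j}$ and $y'=[Y_{\theta_i},Y_{\theta_i+\epsilon s}]$, the value of $\omega$ is
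\[
 P\bigl\langle\eta_i[y',[y_{i+1},y_{i+2}]]+\eta_{i+1}[y_{i+1},[y_{i+2},y']]+\eta_{i+2}[y_{i+2},[y',y_{i+1}]]\bigr\rangle.
\]
The sum over $i$ and $\epsilon$ is $-\sum_j\eta_jP\br{\delta_s[y_j,[y_{j+1},y_{j+2}]]}=0$. Thus the value of $d\omega$ on a hexagon vanishes whenever $\eta$ lies in the plane of its three coplanar vectors.

It remains to treat $\eta=v$. Let $v_1,v_2,v_3$ be a basis. Let $h_\pm(\theta)$ be the value at $(\theta,v_3)$ of $d\omega$ on the hexagon $\{v_1,v_2,v_1\pm v_2,v_3\}$, with any orientation. Evaluate $dd\omega=0$ on the cell $\{v_1,v_2,v_3\}$ at $\eta=v_3$. The triangles and the four other hexagons do not contribute, and so $h_+^2=h_-^2$. Let $\GL_2(\ZZ)$ act on $\ZZ v_1+\ZZ v_2$ and fix $v_3$. By equivariance, $h_+^2$ is invariant under the stabilizer of $\{\pm v_1,\pm v_2,\pm(v_1+v_2)\}$. Since $h_+^2=h_-^2$, it is also invariant under $v_2\mapsto-v_2$. These elements generate $\GL_2(\ZZ)$. Hence the polynomial $h_+$ depends only on the $v_3$-coordinate of $\theta$. For $\theta=sv_3$ and $\eta=v_3$, the last two coordinates of both $\theta$ and $\eta$ on each edge $e_{i,\epsilon}$ are zero, so that the value of $\omega$ vanishes. Therefore $h_+=0$, and $d\omega=0$.

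Since $X$ is contractible, $\omega=d\xi$ for a zero-cochain $\xi$. For $\gamma\in\GL_3(\ZZ)$, the difference $\gamma\xi-\xi$ is constant, and these constants form a cocycle with values in $W$. By \eqref{eq:H1}, we can make $\xi$ equivariant by adding a constant. It is then determined by its value at one vertex, and this value is fixed by the Weyl group $\Sy_4$ of the corresponding root system. As a representation of $\Sy_4$ we have $W\simeq\operatorname{Sym}^nV\otimes V$, and $V\oplus\QQ$ is induced from the trivial representation of $\Sy_3$. Hence
\[
 \dim_\QQ W^{\Sy_4}=\dim_\QQ\Psym-\dim_\QQ\Pinv=\lfloor k^2/16\rfloor.
\]
This bounds the dimension of the space of cochains $\omega$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imaginary}]
By Propositions~\ref{prop:six-term} and~\ref{prop:voronoi}, the polynomials $P$ for which $\operatorname{Im}S[P]$ is quasimodular form a subspace of $\Pol/\Rel$ of dimension at most $\lfloor k^2/16\rfloor$. By Corollary~\ref{cor:sums}, this subspace contains the image of $\Psym$. By Proposition~\ref{prop:dihedral}, that image has dimension exactly $\lfloor k^2/16\rfloor$. So the two spaces agree.
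\end{proof}

\subsection{The dimension and the relations}

\begin{proof}[Proof of Main Theorem~\ref{main:relations}]
The ring of quasimodular forms has a basis with rational Fourier coefficients. Hence the imaginary part of a quasimodular form is quasimodular. Part~(i) now follows from Theorem~\ref{thm:imaginary} and Corollary~\ref{cor:sums}. Part~(ii) follows from part~(i), Theorem~\ref{thm:sums} and the inclusion $\Pinv\subset\Rel$. For the last assertion, apply part~(ii) with $F=0$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:dimension}]
If $S[P]\in S[\Psym]$, then $S[P]$ is real, and $P\in\Psym+\Rel$ by Theorem~\ref{thm:imaginary}. Hence $\TE_k/S[\Psym]\simeq\Pol/(\Psym+\Rel)$. By Lemma~\ref{lem:lie} and Proposition~\ref{prop:dihedral},
\begin{align}\label{eq:quotient}
 \dim_\QQ\TE_k/S[\Psym]=\frac{k(k-2)}8-\left\lfloor\frac{k^2}{16}\right\rfloor=\left\lfloor\frac{(k-2)^2}{16}\right\rfloor
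\end{align}
for every even $k\geq4$. For $k\geq10$ we add $k/2+1$ by Theorem~\ref{thm:sums} and obtain $\lfloor(k+2)^2/16\rfloor+1$.
\end{proof}

\begin{rem}\label{rem:small}
For $k=4,6,8$, the dimension of $S[\Psym]$ attains its upper bound $\lfloor k^2/16\rfloor=1,2,4$. For $k=4$, the sum $U_{1,1,2}$ has a nonzero constant term. For $k=6$, the sum $U_{2,2,2}$ is a nonzero quasimodular form. The sum $U_{1,1,4}$ is not quasimodular, because its Mellin transform has a double pole by the proof of Proposition~\ref{prop:poles}. For $k=8$, the sums $U_{3,3,2}$ and $U_{2,2,4}$ have different depths, and Theorem~\ref{thm:sums}(i) gives two further dimensions. Together with \eqref{eq:quotient} and Main Theorem~\ref{main:dimension}, we obtain the following table.
\[
\begin{array}{c|ccccccccc}
 k&4&6&8&10&12&14&16&18&20\\\hline
 k(k-2)/8&1&3&6&10&15&21&28&36&45\\
 \dim_\QQ\TE_k&1&3&6&10&13&17&21&26&31
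\end{array}
\]
\end{rem}

\section{Hecke eigenforms}\label{sec:eigenforms}

For a normalized cuspidal eigenform $h$ of weight $k$, write
\[
 r_h^-(X,Y)=\sum_{\substack{2\leq r\leq k-2\\ r\text{ even}}}\rho_r(h)X^{r-1}Y^{k-r-1}.
\]
The numbers $\rho_r(h)$ are real. The period relations give $\rho_r(h)=\rho_{k-r}(h)$ and $r_h^-(1,1)=0$, and they also give $p_r=p_{k-r}$ for even $r$. We use the formulas of Rankin and Haberland for the Petersson product in the following form, see~\cite{KoZ,Z}. There are nonzero constants $c_h$ and $c_k$ such that
\begin{align}
 (G_rG_{k-r},h)&=c_h\,\rho_r(h)\qquad(r\text{ even},\ 4\leq r\leq k-4),\label{eq:rankin}\\
 \sum_{\substack{2\leq r\leq k-2\\ r\text{ even}}}p_r\,\rho_r(h)&=c_k\,(f,h).\label{eq:haberland}
\end{align}
Here $c_h$ is a nonzero multiple of $L(h,k-1)$. Up to a constant, the left-hand side of \eqref{eq:haberland} is the $\SL_2$-invariant pairing of $r_f^+(X+Y,Y)-r_f^+(X-Y,Y)$ with $r_h^-$.

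\begin{proof}[Proof of Main Theorem~\ref{main:eigenform}]
All sums are over even $r$ with $4\leq r\leq k-4$. The constant term of $T_r=G_k-G_rG_{k-r}$ is that of $G_k$ multiplied by $1+\binom krB_rB_{k-r}/(2B_k)$. By \eqref{eq:eisenstein},
\[
 F:=\sum_r\alpha_rT_r=\sum_r(p_r-p_2)T_r-\tfrac34(k-6)\nu\,G_k,
\]
and the choice of $\nu$ makes $F$ a cusp form. Subtract $p_2\,r_h^-(1,1)=0$ from \eqref{eq:haberland}. The terms with $r=2$ and $r=k-2$ disappear, and \eqref{eq:rankin} gives
\[
 (F,h)=-c_h\sum_r(p_r-p_2)\rho_r(h)=-c_hc_k\,(f,h)
\]
for every eigenform $h$. The eigenforms are an orthogonal basis of the space of cusp forms, so $F$ is a nonzero multiple of $f$. The factor is the coefficient of $q$ in $F$. Since $\alpha_r=\alpha_{k-r}$, this coefficient is $C_f$.
\end{proof}

\begin{ex}
Let $k=12$. The constant terms of $T_4$ and $T_6$ are $-239/2764$ and $-96/2764$ times that of $G_{12}$. The cuspidal combination is
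\[
 239\,T_6-96\,T_4=\frac1{11200}\,(q-24q^2+\cdots).
\]
In even weight one has $S_{a,b,c}=S_{c,b,a}$, and so
\[
 2T_4=S_{3,5,4}+S_{5,3,4}+S_{3,4,5},\qquad 2T_6=2S_{3,3,6}+S_{3,6,3}.
\]
This gives \eqref{eq:delta}. The space $\TE_{12}$ has dimension $13$. Its subspace of series with rational Fourier coefficients has the basis
\[
 U_{3,5,4},\quad U_{3,3,6},\quad U_{3,7,2},\quad U_{2,2,8},\quad U_{1,1,10},\quad U_{1,3,8},\quad U_{1,5,6}.
\]
The first two elements span $\Mod_{12}$, and the first four span $\QM_{12}$.
\end{ex}

\begin{thebibliography}{BMS}

\bibitem[A]{A} A.~Ash, \emph{Small-dimensional classifying spaces for arithmetic subgroups of general linear groups}, Duke Math. J. \textbf{51} (1984), 459--468.

\bibitem[BR]{BR} H.~Bachmann and Risan, \emph{Formal finite multiple zeta values}, preprint, arXiv:2608.15480.

\bibitem[BT]{BT} H.~Bachmann and K.~Tasaka, \emph{The double shuffle relations for multiple Eisenstein series}, Nagoya Math. J. \textbf{230} (2018), 180--212.

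\bibitem[BMS]{BMS} H.~Bass, J.~Milnor and J.-P.~Serre, \emph{Solution of the congruence subgroup problem for $\SL_n$ $(n\geq3)$ and $\mathrm{Sp}_{2n}$ $(n\geq2)$}, Publ. Math. IH\'ES \textbf{33} (1967), 59--137.

\bibitem[GKZ]{GKZ} H.~Gangl, M.~Kaneko and D.~Zagier, \emph{Double zeta values and modular forms}, in: Automorphic forms and zeta functions, World Scientific, 2006, 71--106.

\bibitem[G1]{G1} A.~B.~Goncharov, \emph{Multiple polylogarithms, cyclotomy and modular complexes}, Math. Res. Lett. \textbf{5} (1998), 497--516.

\bibitem[G2]{G2} A.~B.~Goncharov, \emph{Galois symmetries of fundamental groupoids and noncommutative geometry}, Duke Math. J. \textbf{128} (2005), 209--284.

\bibitem[HST]{HST} T.~Hara, K.~Sakugawa and K.~Tasaka, \emph{Symmetric multiple Eisenstein series}, preprint, arXiv:2601.13626.

\bibitem[H]{H} M.~E.~Hoffman, \emph{Multiple harmonic series}, Pacific J. Math. \textbf{152} (1992), 275--290.

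\bibitem[IKZ]{IKZ} K.~Ihara, M.~Kaneko and D.~Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. \textbf{142} (2006), 307--338.

\bibitem[KZ]{KZ} M.~Kaneko and D.~Zagier, \emph{Finite multiple zeta values}, preprint.

\bibitem[KoZ]{KoZ} W.~Kohnen and D.~Zagier, \emph{Modular forms with rational periods}, in: Modular forms (Durham, 1983), Ellis Horwood, 1984, 197--249.

\bibitem[P]{P} A.~A.~Popa, \emph{Rational decomposition of modular forms}, Ramanujan J. \textbf{26} (2011), 419--435.

\bibitem[R]{R} M.~S.~Raghunathan, \emph{Cohomology of arithmetic subgroups of algebraic groups I}, Ann. of Math. (2) \textbf{86} (1967), 409--424.

\bibitem[So]{So} C.~Soul\'e, \emph{The cohomology of $\SL_3(\ZZ)$}, Topology \textbf{17} (1978), 1--22.

\bibitem[T]{T} K.~Tasaka, \emph{Hecke eigenform and double Eisenstein series}, Proc. Amer. Math. Soc. \textbf{148} (2020), 53--58.

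\bibitem[Z]{Z} D.~Zagier, \emph{Periods of modular forms and Jacobi theta functions}, Invent. Math. \textbf{104} (1991), 449--465.

\end{thebibliography}

\end{document}
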